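\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cK{\mathcal{K}}
\newcommand\cT{\mathcal{T}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\tb{\mathrm{tb}}
\newcommand\tw{\mathrm{tw}}
\newcommand\rot{\mathrm{rot}}

\begin{document}

\title{The classification of planar Legendrian graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the geography and botany problems for topologically trivial Legendrian graphs in $(S^3,\xi_{std})$. First, the isotopy classes with a given ribbon and rotation invariant correspond to the components of an explicit subcomplex of the product of a permutohedron and a cube. Second, every planar system of constraint logic occurs as such a classification problem. Hence the ribbon and rotation invariant are not complete, realizing them is NP-complete, and Legendrian isotopy of trivial graphs is PSPACE-complete.
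\end{abstract}

\maketitle

\section{Introduction}

A Legendrian unknot in $(S^3,\xi_{std})$ is determined by its Thurston--Bennequin and rotation numbers, and the pairs that occur are known \cite{EF}. Among spatial graphs, the role of the unknot is played by the {\it topologically trivial} embeddings, those whose image lies on a smoothly embedded sphere. It is natural to ask for the corresponding classification.

A {\it Legendrian graph} is an embedding $g: G \to S^3$ of a graph whose edges are tangent to $\xi_{std}$. Two such embeddings are {\it Legendrian isotopic} if they are joined by a path of Legendrian graphs, with the edges at each vertex keeping distinct directions. There are two classical invariants \cite{BI,OP1,LO}. The {\it Legendrian ribbon} $R_g$ is a thin oriented surface around $g(G)$ that is tangent to $\xi_{std}$ along it, taken up to smooth isotopy of the labeled pair $(R_g,g(G))$. The {\it rotation invariant} $\rot_g$ lists the rotation numbers of the cycles. The {\it geography problem} asks which pairs $(R,\rot)$ occur, and the {\it botany problem} asks for the isotopy classes with a given pair.

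Lambert-Cole and O'Donnol \cite{LO} posed both problems for trivial embeddings. They proved that $(R_g,\rot_g)$ determines $g$ if $g(G)$ lies on a convex sphere. This happens when the contact planes twist nonpositively along every edge, relative to a sphere $\Sigma \supset g(G)$. In general, write $\tw(e) \in \frac12\ZZ$ for the twisting along $e$, and let
\[ k = 2\sum_e \max(\tw(e),0) \]
be the number of {\it positive half-twists}.

\begin{remark}
Theorems 1.2 and 1.3 of the arXiv version of \cite{LO} assert that the classical invariants remain complete when $k>0$. This is not so: Proposition \ref{prop:digon} gives a counterexample with $k=4$. We do not use those theorems, and we reprove the case $k=0$.
\end{remark}

In this paper we prove two results that together settle both problems. The first is a complete classification. Let $\Pi_k$ be the permutohedron, whose faces are the ordered partitions of a $k$-element set. All graphs are finite and connected.

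\begin{theorem}
\label{thm:class}
Let $R$ be a ribbon with $k$ positive half-twists. The Legendrian isotopy classes of trivial embeddings with invariants $(R,\rot)$ are in bijection with the connected components of a subcomplex
\[ \cK(R,\rot) \subset \Pi_k \times [0,1]^k .\]
Whether a given cell lies in $\cK(R,\rot)$ is decided from $R$ and $\rot$, in polynomial time, by the counting procedure of Subsection \ref{sub:clearing}.
\end{theorem}

Thus $(R,\rot)$ is realized exactly when $\cK(R,\rot)$ is nonempty, and the component of $\cK(R,\rot)$ is the invariant that completes the classical ones. A vertex of this complex records an order in which the positive half-twists can be undone, together with an end from which to undo each one.

\begin{corollary}
\label{cor:count}
However large the graph, there are at most $2^k k!$ classes with invariants $(R,\rot)$. They can be listed in time $2^k k!$ times a polynomial. For each $m$ there is a pair $(R,\rot)$ with $k=4m$ and exactly $2^m$ classes.
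\end{corollary}

The second result shows that no essentially simpler classification should be expected. A {\it constraint graph} \cite{HD} is a trivalent plane graph whose vertices are of type OR or AND, with one edge distinguished at each AND vertex. A {\it configuration} is an orientation of the edges such that each OR vertex has an incoming edge, and each AND vertex has either its distinguished edge or both of its other edges incoming. Two configurations are adjacent if they differ on one edge.

\begin{theorem}
\label{thm:universal}
From any constraint graph one can construct, in polynomial time, a pair $(R,\rot)$ whose Legendrian isotopy classes are in bijection with the components of the graph of configurations. Moreover:
\begin{enumerate}
\item deciding whether a pair $(R,\rot)$ is realized by a trivial Legendrian embedding is NP-complete;
\item deciding whether two trivial Legendrian embeddings with the same $(R,\rot)$ are Legendrian isotopic is PSPACE-complete.
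\end{enumerate}
\end{theorem}

Throughout, twisting numbers are written in unary, and an embedding is presented by the dividing sets on the faces of a sphere containing it, as in Section \ref{sec:states}. Unless $\mathrm{P}=\mathrm{PSPACE}$, no list of invariants that can be computed and compared in polynomial time classifies trivial Legendrian graphs. The failure of the classical invariants is also typical.

\begin{corollary}
\label{cor:minor}
There is a 3-connected planar graph $H$ such that $(R_g,\rot_g)$ is not a complete invariant for any planar graph with an $H$ minor. This includes every planar graph of sufficiently large treewidth.
\end{corollary}

\subsection{Discussion}

Several ingredients come from earlier work. The description of isotopy by bypass moves on a system of disks is Honda's \cite{Hon02}. The case $k=0$ is \cite[Proposition 3.7]{LO}. For bipartite graphs with all twisting numbers $-\frac12$, K\'alm\'an and Mathews \cite{KM} obtained both the geography and the botany in terms of hypertrees. Feller, Lewark and Lobb \cite{FLL} determined which canonical Seifert surfaces are quasipositive, which by \cite{BI} addresses the geography of ribbons without rotation numbers. We treat a positive half-twist as a retrograde saddle connection in the sense of Giroux \cite{Gir00}. The idea that such connections can be ordered on a tight sphere goes back to Eliashberg's taming functions \cite{Eli92}.

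Corollary \ref{cor:minor} is only a partial answer to the question in \cite{LO} of which planar graphs are Legendrian simple.

\begin{question}
For which planar graphs is $(R_g,\rot_g)$ complete? Is it complete for all wheels?
\end{question}

There is also a gap between the two bounds in Corollary \ref{cor:count}.

\begin{question}
Is the number of classes with given invariants at most exponential in $k$?
\end{question}

\subsection{Organization}

Section \ref{sec:background} collects the results that we quote. Section \ref{sec:states} translates Legendrian isotopy into combinatorics. Theorem \ref{thm:class} is proved in Section \ref{sec:class}, and Theorem \ref{thm:universal} and the corollaries in Section \ref{sec:universal}.

\section{Background}
\label{sec:background}

\subsection{Convex surfaces and bypasses}

We assume familiarity with convex surface theory \cite{Gir91,Hon00}. The dividing set $\Gamma$ of a convex surface separates it into regions $\Sigma_+$ and $\Sigma_-$. We use the following facts.

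\begin{enumerate}
\item[(F1)] The characteristic foliation of a surface determines the contact germ along it. On a convex surface, any foliation divided by $\Gamma$ is obtained by a small isotopy. A convex sphere in a tight manifold has connected dividing set \cite{Gir91}.

\item[(F2)] A convex sphere with connected dividing set bounds a tight ball, unique up to isotopy relative to the boundary. Gluing two such balls gives $(S^3,\xi_{std})$. A coorientation-preserving contactomorphism of $(S^3,\xi_{std})$ is contact isotopic to the identity \cite{Eli92}.

\item[(F3)] Six points on the boundary of a disk can be joined by three parallel chords in three ways. A {\it move} replaces one of these pictures in $\Gamma$ by another. One of the two possible moves is the effect of attaching a bypass from above, and the other of attaching one from below. If a move takes a connected dividing set on a sphere to a connected one, then the bypass is trivial. In that case it exists in any collar on the appropriate side, and attaching it adds an invariant layer \cite{Hon00,Hon02}.

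\item[(F4)] Two systems of convex disks with Legendrian boundary that are isotopic relative to the boundary are related by a sequence of bypass attachments \cite{Col97,Hon02}.

\item[(F5)] A {\it retrograde connection} is a leaf running from a negative saddle to a positive saddle. Pushing the surface slightly up near it breaks the connection to one side, and pushing it down breaks it to the other \cite{Gir00}. The layer between the two push-offs is a bypass attachment.
\end{enumerate}

\subsection{Ribbons}

Let $g$ be trivial, and choose an oriented sphere $\Sigma \supset g(G)$ tangent to $\xi_{std}$ at the vertices. This makes $G$ a plane graph, with a sign at each vertex and a twisting number on each edge. The twisting number is an integer exactly when the two ends have the same sign. These data determine $R_g$. An ambient isotopy of ribbons carries $\Sigma$ along, so all embeddings with a given ribbon can be described by the same data. From now on, a ribbon $R$ comes with such data.

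The ribbon determines a contact neighborhood of $g(G)$, uniquely up to contact isotopy. In particular, after normalizing the angles at the vertices, Legendrian isotopies extend to ambient contact isotopies. If $g$ and $g'$ have the same ribbon, comparing the trivializations of $\xi_{std}$ along them shows that $\rot_g-\rot_{g'}$ is the evaluation of a class in $H^1(G)$.

If $G$ is a tree there is nothing to classify, so we assume that $G$ contains a cycle.

\subsection{Hypertrees}

We need one result from graph theory \cite[Theorem 3.4]{Kal}.

\begin{proposition}
\label{prop:hypertree}
Consider a bipartite graph with vertex classes $V$ and $E$, and integers $r_F \geq 0$ for $F \in E$. There is a spanning tree in which each $F$ has degree $r_F+1$ if and only if $\sum_{F \in E} r_F = |V|-1$ and every nonempty $E' \subset E$ has at least $1+\sum_{F \in E'} r_F$ neighbors in $V$.
\end{proposition}

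Such a tree can be found in polynomial time by matroid intersection. Likewise, a submodular function can be minimized, and its largest minimizer found, in polynomial time \cite{Sch}.

\section{Templates and states}
\label{sec:states}

In this section we replace a sphere that cannot be made convex by a dividing set with $k$ undetermined places.

\subsection{Templates}

A {\it template} $\cT$ consists of finitely many disjoint disks in $S^2$ and a compact 1-manifold properly embedded in the complement of their interiors. The components of this 1-manifold are the {\it wires}. They cut the complement of the disks into {\it nodes}, which are signed so that the two sides of a wire have opposite signs. The ends of the wires cut the boundary of each disk into {\it corners}, at least two in number. Each corner belongs to a node and takes its sign. There are two kinds of disk.

A {\it face} $F$ with $2n$ corners carries {\it capacities} $r^+_F,r^-_F \geq 0$ with $r^+_F+r^-_F=n-1$. A {\it diagram} in $F$ is a system of $n$ disjoint chords joining the ends of the wires. Its complementary regions are called {\it blocks}, and we require that there be $n-r_F^\pm$ blocks of sign $\pm$. A block with only one corner is a {\it singleton}.

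A {\it site} has six corners, labeled $b,s,p,a,q,s'$ in cyclic order, where $b,p,q$ are positive. It has two {\it resolutions}, each made of three parallel chords. In the first, the blocks are $\{b,p\}$, $\{a,s'\}$ and two singletons. In the second they are $\{b,q\}$, $\{a,s\}$ and two singletons. In the first resolution, the block $\{b,p\}$ is called the {\it trunk}.

A {\it state} is a choice of diagram in each face. Together with a resolution of each site it gives a closed 1-manifold $\Gamma$, with complementary regions $\Sigma_\pm$. The state is {\it admissible} if $\Gamma$ is connected for every choice of resolutions. Two admissible states are {\it equivalent} if they are joined by moves in the faces, passing only through admissible states. Unless we say otherwise, $\Gamma$ is formed using the first resolution of every site.

If $\Gamma$ is connected, then $\Sigma_+$ is a disk, in which the nodes and blocks are arranged in a tree. We say that a site $d$ {\it depends on} a site $d'$ if the path in this tree from the node at $p_d$ to the node at $q_d$ runs through the trunk of $d'$.

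\begin{lemma}
\label{lemma:acyclic}
A state is admissible if and only if $\Gamma$ is connected and the dependence relation has no cycles. A site that depends on itself counts as a cycle.
\end{lemma}

\begin{proof}
Suppose that $\Gamma$ is connected. The components of $\Sigma_+$ minus the sites are the vertices of a tree whose edges are the trunks. Over $\ZZ/2$, the vectors $x_d=b_d+p_d$ form a basis for the 0-chains of total weight zero, and
\[ p_d+q_d=\sum_{d'} M_{dd'}\,x_{d'}, \]
where $M$ is the matrix of the dependence relation. Changing the resolution of $d$ replaces $x_d$ by $x_d+p_d+q_d$. So changing the sites in a set $S$ gives a tree exactly when $I+M_S$ is invertible, where $M_S$ is the principal submatrix.

If there are no cycles, every $M_S$ is nilpotent. Otherwise let $S$ be a shortest cycle. Then $M_S$ is a permutation matrix, and $I+M_S$ is singular.
\end{proof}

\subsection{The template of a ribbon}

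Subdivide the edges of $G$ so that every twisting number is $0$ or $\pm\frac12$. There are then $k$ positive edges. We fix a model foliation near $G$ in $S^2$, with an elliptic point of the given sign at each vertex.
\begin{itemize}
\item An edge of twisting $-\frac12$ is a leaf from a positive vertex to a negative one.
\item An edge of twisting $0$ contains a saddle of the same sign as its ends.
\item An edge of twisting $+\frac12$, with positive end $b$ and negative end $a$, contains saddles $h_\pm$ of sign $\pm$ and consists of leaves
\[ b \longrightarrow h_+ \longleftarrow h_- \longrightarrow a. \]
\end{itemize}
These models have the stated twisting, because a leaf between singularities of opposite sign contributes $+\frac12$ if it is retrograde and $-\frac12$ otherwise.

Near each positive edge, create a cancelling pair of singularities on each of the four separatrices transverse to the edge, with the elliptic point nearer to the edge. This gives sources $p,q$ feeding $h_-$ and sinks $s,s'$ fed by $h_+$. Six leaves join $b,s,p,a,q,s'$ into a hexagon that has the edge as a diagonal. When the retrograde connection is broken, the second stable separatrix of $h_+$ comes from $p$ or from $q$. So by (F5), the upward and downward push-offs of the hexagon are convex, and their dividing sets are the two resolutions of a site.

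Let $G^-$ be the graph obtained by replacing each positive edge with the boundary of its hexagon. The template of $R$ has the slightly shrunken hexagons as its sites, and the other slightly shrunken faces of $G^-$ as its faces. It has one wire across each edge of $G^-$ of twisting $-\frac12$. If some face met no wire, $G$ would have an unknotted cycle with $\tb=0$. No embedding exists in that case, so we exclude it.

A {\it marked sphere} for an embedding $g$ is a sphere containing $g(G)$ that carries the model foliation near $G$ and on the hexagons, and whose faces are convex. Every $g$ with ribbon $R$ has one. Indeed, the neighborhood theorem provides the model near $G$, the four pairs are created by a small isotopy, and the faces can be made convex because $G^-$ twists nonpositively. By tightness the faces have no closed dividing curves.

The rotation number of the boundary of a face $F$ is $\chi(F_+)-\chi(F_-)=r^-_F-r^+_F$ \cite{Kan}. The face boundaries generate $H_1(G)$. Hence, for a fixed ribbon, $\rot_g$ and the capacities determine each other. Write $\cT(R,\rot)$ for the template with these capacities. If $\rot$ does not correspond to a set of capacities, there are no embeddings and no states.

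\begin{proposition}
\label{prop:states}
Taking the dividing sets on the faces of a marked sphere gives a bijection from the Legendrian isotopy classes of trivial embeddings with invariants $(R,\rot)$ to the equivalence classes of admissible states of $\cT(R,\rot)$.
\end{proposition}

\begin{proof}
{\bf The state is admissible.} Push each hexagon up or down. The result is a convex sphere in $(S^3,\xi_{std})$, so its dividing set is connected. Every choice of resolutions arises in this way. The two extreme choices bound an upper and a lower ball, both tight and both with interior disjoint from $g(G)$.

{\bf The map is well defined.} Let $\Sigma$ and $\Sigma'$ be marked spheres for isotopic embeddings. After a contact isotopy, the embeddings coincide and the spheres agree near $G$. We may replace the hexagons by thinner ones in this common part, by creating new pairs closer to the edges. This does not change the states, because the dividing curves run straight across the annuli between the old and new hexagons. The faces of $\Sigma$ and $\Sigma'$ are now systems of disks with the same boundary in a handlebody, so they are isotopic relative to the boundary. By (F4), the two states are joined by moves. Each intermediate state comes from a marked sphere and is therefore admissible.

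{\bf The map is injective.} Suppose first that $g$ and $g'$ have marked spheres with the same state. By (F1) we may assume that the foliations agree, so there is a contactomorphism of neighborhoods of the spheres taking $g$ to $g'$. By (F2) it extends over the upper and lower balls and is contact isotopic to the identity.

Now let a marked sphere for $g$ have state $\omega$, and let $\omega'$ be an admissible state one move away. By symmetry, suppose that the move is a bypass attachment from above. On the boundary of the upper ball it takes a connected dividing set to a connected one. By (F3), the bypass exists inside that ball. Pushing the face across it gives a marked sphere for $g$ with state $\omega'$.

{\bf The map is surjective.} Given an admissible state, extend the model foliation over the faces so that it is divided by the given diagrams. Take the contact germ that this foliation determines. Start with all hexagons pushed down, and push them up one at a time. By (F5), each step is a bypass attachment between connected dividing sets, so by (F3) it adds an invariant layer. Capping off both ends with tight balls therefore gives $(S^3,\xi_{std})$. It contains a marked sphere with the given state.
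\end{proof}

\section{The classification}
\label{sec:class}

In this section we prove Theorem \ref{thm:class}.

\subsubsection*{Overview of the proof} Subsection \ref{sub:nosites} treats templates without sites. In Subsection \ref{sub:schedules} we show that the sites of an admissible state can be removed one at a time, and we call a way of doing so a schedule. In Subsection \ref{sub:clearing} we show that a schedule determines the state up to equivalence. The reason is that the region swept out when a site is removed can be shrunk until it depends only on the capacities.

\subsection{Templates without sites}
\label{sub:nosites}

\begin{lemma}
\label{lemma:nosites}
If $\cT$ has no sites, then any two admissible states are equivalent. An admissible state exists if and only if the negative nodes are disks and the numbers $r_F^-$ satisfy the conditions of Proposition \ref{prop:hypertree} for the incidence graph of negative nodes and faces.
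\end{lemma}

\begin{proof}
The curve $\Gamma$ is connected exactly when $\Sigma_-$ is a disk, which makes the conditions necessary. Conversely, take a spanning tree as in Proposition \ref{prop:hypertree}. In each face $F$, join the $r_F^-+1$ corners that it uses into one block, and make the other negative corners singletons. This is an admissible state.

For the first statement, fix a face $F$ with $2n$ corners. The part of $\Gamma$ outside $F$ is a chord diagram $O$ in the disk $S^2 \smallsetminus F$. Call a diagram in $F$ a {\it partner} of $O$ if their union is connected. Partners have $n+1$ positive blocks between them. We prove two claims by induction on $n$, the case $n=1$ being trivial.

{\bf Claim 1:} {\it Any two partners of $O$ are joined by moves through partners.} Choose a corner at which $O$ has a singleton, and push that finger of $\Gamma$ into $F$. This reduces $n$ by one. The original partner is recovered by pulling a finger out of one of the chords around the block that now meets the boundary at that place. Any such chord may be used. Two choices differ by one move, along an arc that crosses the finger and ends on the other chord. A move of the reduced diagram lifts to a move of the original, since the finger can be chosen to avoid it.

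{\bf Claim 2:} {\it If $O$ and $O'$ have the same number of positive blocks, they have a common partner.} The dual tree of $O$ has $n+1$ vertices. If $n$ of them are leaves, then $O$ has just one block of some sign. In that case $O'=O$, and cutting off the corners of that block gives a partner. Otherwise $O$ and $O'$ each have fewer than $n$ singletons, so some corner is a singleton in neither. Cut it off with a chord in $F$. This creates no closed curve, and it changes the numbers of blocks of $O$ and $O'$ in the same way. Now apply the inductive hypothesis.

By the two claims, two admissible states can be made to agree in $F$ by moves in $F$. Treat the faces one after another.
\end{proof}

\subsection{Schedules}
\label{sub:schedules}

A {\it schedule} is an ordered partition $(B_1,\dots,B_m)$ of the set of sites, together with a nonempty subset $\epsilon(d) \subset \{a,b\}$ for each site $d$. Schedules are the cells of $\Pi_k \times [0,1]^k$. One passes to the faces of a cell by refining the partition and shrinking the subsets.

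A state {\it obeys} a schedule if $\Gamma$ is connected and the following holds. For each $d \in B_j$ and $c \in \epsilon(d)$, the two ends of the corner $c$ of $d$ are joined by an arc of $\Gamma$ whose interior meets no sites other than those in $B_1 \cup \dots \cup B_{j-1}$. A state that obeys a schedule obeys all of its faces.

Suppose that the two ends of the corner $a$ are joined by an arc outside the site. Then the two resolutions connect the other four ends in the same way. They differ only in which of the two resulting strands contains the arc. The same is true for $b$. It follows that obeying a schedule is unaffected by changing the resolution of a site $d \in B_j$. The arcs required for sites in $B_1,\dots,B_j$ do not pass through $d$, and the later arcs gain or lose only a piece that meets earlier sites. In particular, {\it a state that obeys a schedule is admissible}.

Conversely, consider an admissible state and a site $d$. Of the five ways to join the six ends of $d$ on the outside, only one gives a connected curve with both resolutions. In it, the two ends of $a$ are joined and so are the two ends of $b$. We call these the {\it $a$-arc} and the {\it $b$-arc} of $d$. Such an arc is {\it closed} if it contains all three strands, or none, of every other site. It is {\it free} if its interior meets no site.

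To {\it erase} a site is to replace it by its first resolution, regarded as part of the wires. This preserves admissibility.

\begin{lemma}
\label{lemma:free}
An admissible state of a template with at least one site has a free arc.
\end{lemma}

\begin{proof}
{\bf Step 1:} {\it There is a closed $a$-arc and a closed $b$-arc.} By Lemma \ref{lemma:acyclic}, some site $d$ depends on no site. So a path in $\Sigma_+$ joins $p_d$ to $q_d$ and avoids all sites. Close it up inside $d$. The resulting circle meets $\Gamma$ only in the two chords that end at $a_d$. Every other site lies on one side of this circle, so the $a$-arc of $d$ is closed. Exchanging the two signs gives a closed $b$-arc.

{\bf Step 2:} {\it For any point $z \in \Gamma$ outside the sites, some closed arc misses $z$.} Suppose not, and let $I$ be a maximal closed arc. By symmetry, say it is an $a$-arc. Erase the sites lying on $I$. By Step 1, the new template has a closed $b$-arc $J$. The interior of $I$ meets no remaining site, so $J$ either contains $I$ or is disjoint from it. Hence $J$ is closed in the original template. It cannot contain $I$, by maximality, so it misses $z$. This is a contradiction.

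{\bf Step 3.} Let $I$ be a minimal closed arc. If any sites lie on $I$, erase all the others and apply Step 2 with $z \notin I$. This gives a closed arc properly contained in $I$. So $I$ is free.
\end{proof}

\begin{lemma}
\label{lemma:nerve}
\begin{enumerate}
\item The schedules obeyed by an admissible state form a nonempty connected subcomplex of $\Pi_k \times [0,1]^k$.
\item Two admissible states that differ by a move obey a common schedule.
\end{enumerate}
\end{lemma}

\begin{proof}
To find a schedule, take a site with a free arc, list it first, erase it and repeat.

For connectedness, let $\sigma$ and $\sigma'$ be vertices obeyed by the state. Suppose that $\sigma$ begins with the site $d$ and the corner $c$, so the $c$-arc of $d$ is free. In $\sigma'$ we may enlarge $\epsilon(d)$ to contain $c$ and then shrink it to $\{c\}$. Next we may merge $d$ with its predecessor into one part, and split this part in the other order. Repeating this brings $d$ to the front. All the cells used are obeyed by the state. Now erase $d$ and induct on $k$.

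For (2), regard the disk in which the move takes place as an additional site whose resolutions are the two states, and regard the other chords as wires. Every choice of resolutions is connected, so (1) provides a schedule. Delete the additional site from it.
\end{proof}

\subsection{Clearing a corner}
\label{sub:clearing}

We now describe an operation on templates, called {\it clearing} the corner $a$ of a site $d$. Clearing $b$ is defined by exchanging the signs.

Let $X$ be a set of negative nodes. Say that a face is {\it inside} $X$ if all of its negative corners belong to nodes of $X$, and put
\[ r(X)=\sum_{F \text{ inside } X} r_F^- .\]
The function $r$ is supermodular. Call $X$ {\it saturated} if $r(X)=|X|-1$. The first requirement is an inequality of Bennequin type.
\begin{enumerate}
\item[(C1)] Every negative node is a disk, and $r(Y) \leq |Y|-1$ for every nonempty set $Y$ of negative nodes.
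\end{enumerate}
If (C1) holds, the node at $a$ forms a saturated set by itself. By supermodularity, the union of two saturated sets containing this node is saturated. Let $X$ be the largest one. We require also:
\begin{enumerate}
\item[(C2)] No corner of a site, other than $a_d$, belongs to a node of $X$.
\item[(C3)] Each face $F$ that is not inside $X$ has at most $r_F^+$ corners in $X$.
\end{enumerate}

If one of these conditions fails, the clearing {\it fails}. Otherwise we form a new template $\cT'$ as follows. Use Proposition \ref{prop:hypertree} to fill the faces inside $X$ with diagrams that join the nodes of $X$ into a tree. In every other face, cut off each corner in $X$ by a chord, lowering $r_F^+$ by one each time. All of these chords become parts of wires. In $\cT'$ the two ends of $a_d$ are joined by a single wire. Every state of $\cT'$ is also a state of $\cT$.

\begin{proposition}
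\label{prop:clearing}
Suppose that the $a$-arc of $d$ is free in an admissible state $\omega$. Then the clearing does not fail, and $\omega$ is joined to a state of $\cT'$ by moves. These moves create no closed curves and do not change which ends of sites are joined to each other outside the sites.
\end{proposition}

\begin{proof}
Since $\Sigma_-$ is a disk, (C1) holds. The free arc and the corner $a_d$ bound a disk $A \subset \Sigma_-$. It is a tree of nodes and blocks, and it meets no other corner of a site.

Suppose that some face $F$ has a block in $A$ that is not a singleton, and also a negative block outside $A$. Follow the dual tree of the diagram from the first block to the second. We find a non-singleton block $B \subset A$ and a negative block $B' \not\subset A$ that are adjacent to the same positive block $P$. Take an arc that starts on a chord of $B$ not bordering $P$, crosses $B$, crosses $P$, and ends on $B'$. It cuts $A$ into two disks. Let $A_0$ be the one that does not contain $a_d$. It contains at least one node.

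The two moves along this arc split $B$ and join one or the other half to $B'$. Choose the move that joins $A_0$ to $B'$. Its only effect on $\Gamma$ is to transfer the boundary of $A_0$ from the free arc to another strand. This piece of $\Gamma$ meets no site, so the move has the stated properties. It lowers the number of nodes in $A$.

After finitely many such moves, every face either has all of its negative blocks in $A$, or meets $A$ only in singletons. Let $X'$ be the set of nodes in $A$. They are joined into a tree by the faces inside $X'$, so $X'$ is saturated. On the other hand, in any admissible state the nodes of a saturated set are connected through the faces inside it. So every saturated set containing the node at $a_d$ lies in $A$. Therefore $X'=X$.

Conditions (C2) and (C3) follow, and the corners in $X$ of the faces not inside $X$ are already cut off. It remains to adjust the faces inside $X$. All of their chords lie on the free arc. Close this arc up to a circle and apply Lemma \ref{lemma:nosites}. This moves their diagrams to the chosen filling, by moves that affect only the free arc and keep it connected.
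\end{proof}

Given a schedule, we run the following procedure. Clear in turn each corner in $\epsilon(d)$ for each $d \in B_1$, and then erase the sites of $B_1$. Do the same for $B_2,\dots,B_m$. Finally, test the remaining template by Lemma \ref{lemma:nosites}. Call the schedule {\it feasible} if no clearing fails and the last template has an admissible state.

\begin{corollary}
\label{cor:schedule}
A schedule is feasible if and only if some state obeys it. All states that obey a given schedule are equivalent.
\end{corollary}

\begin{proof}
An admissible state of the last template is a state of $\cT$. It obeys the schedule, because each required arc was a wire by the time its site was erased.

Conversely, let $\omega$ obey the schedule. Apply Proposition \ref{prop:clearing} at each clearing. The moves do not touch the arcs already cleared, and they preserve the connections between the sites not yet erased. So every intermediate state obeys the schedule and is admissible in $\cT$. We end with an admissible state of the last template. Any two of these are joined by moves, by Lemma \ref{lemma:nosites}, and the intermediate states again obey the schedule.
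\end{proof}

In particular, feasibility does not depend on the choices made in the procedure, and the faces of a feasible schedule are feasible. Let $\cK(R,\rot)$ be the subcomplex of feasible schedules for $\cT(R,\rot)$.

\begin{customthm}{\ref{thm:class}}
The Legendrian isotopy classes of trivial embeddings with invariants $(R,\rot)$ are in bijection with the components of $\cK(R,\rot)$. Membership of a cell is decided in polynomial time.
\end{customthm}

\begin{proof}
By Corollary \ref{cor:schedule}, each cell of $\cK(R,\rot)$ determines an equivalence class of admissible states, and its faces determine the same class. This defines a map from components to classes. By Lemma \ref{lemma:nerve}, each admissible state determines a component, and a move does not change it. The two maps are inverse to each other. Now apply Proposition \ref{prop:states}.

The procedure involves at most $2k$ clearings, and the templates do not grow. Condition (C1) and the set $X$ are found by minimizing the submodular function $|Y|-r(Y)$ over the sets containing a given node. So the running time is polynomial.
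\end{proof}

\section{Universality}
\label{sec:universal}

In this final section we simulate constraint graphs by templates.

\subsection{Networks}

A {\it network} is a finite connected union of triangles in $S^2$ that meet only at vertices. Each triangle is either a {\it switch} $\{u,v,w\}$ or a {\it site} $(b;p,q)$. A {\it state} selects one side of each switch. It is {\it admissible} if, however we select $bp$ or $bq$ at each site, the selected sides form a spanning tree on the vertices. Two states are adjacent if they differ at one switch.

\begin{lemma}
\label{lemma:network}
Every network determines a pair $(R,\rot)$, of linear size, whose Legendrian isotopy classes correspond to the components of the graph of admissible states. The number $k$ is the number of sites.
\end{lemma}

\begin{proof}
Take a positive vertex at each vertex of the network and a negative vertex in each complementary region. Join them by an edge of twisting $-\frac12$ for each corner of each region. The faces of this plane graph are hexagons, one for each triangle. In the hexagon of a site $(b;p,q)$, add the diagonal from $b$ to the opposite corner, with twisting $+\frac12$. In the template of this ribbon every face has six corners. Give all of them capacities $r^\pm_F=1$.

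A diagram in such a face joins two of its three positive corners. For a switch this is the selection of a side, and any two selections differ by a move.

The two faces beside a diagonal have only one possible diagram in an admissible state. Indeed, the positive corners of one of them are $b$, $p$ and a corner $p'$ of the thin hexagon around the diagonal. Joining $b$ to $p'$ closes a cycle in one resolution, and joining $b$ to $p$ isolates $p'$ in the other. So $p$ is joined to $p'$, and likewise $q$ to $q'$. The two notions of admissible state now agree, and Proposition \ref{prop:states} applies.
\end{proof}

\subsection{Variables and joints}

A {\it variable} with ends $x$ and $x'$ has three further vertices $w,b,b'$. It consists of a switch $\{w,x,x'\}$ and two sites $(b;x,w)$ and $(b';x',w)$. We draw it in a thin strip from $x$ to $x'$, with the {\it keys} $b$ and $b'$ on the same side. See Figure \ref{fig:gadgets}. The vertex $w$ will belong to no other triangle.

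In the first resolution the trunks are $bx$ and $b'x'$. So in an admissible state the switch must select $wx$ or $wx'$, and we say that the variable {\it points to} $x$ or to $x'$. If it points to $x$, we call the key $b$ {\it early} and the key $b'$ {\it late}. We identify a key with its site. An early key depends on nothing. A late key depends on the keys whose trunks lie on the {\it path of the variable}, meaning the path from $x$ to $x'$ in the spanning tree.

All other switches will be {\it selectors} $\{z;y,y'\}$ with a distinguished vertex $z$, the {\it root}. We say that $z$ {\it selects} $y$ if the side $zy$ is selected.

A {\it joint} consists of two variables with a common end $x$, whose keys $b,c$ at $x$ lie on the same side, and a selector $\{z;b,c\}$ on that side. The side $bc$ would close a cycle with the two trunks, so $z$ selects one of the keys. In every joint that we use, the paths of both variables leave $x$ through the selected key. This key must therefore be early, since otherwise it depends on itself. So one of the two variables must point to $x$.

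\begin{figure}
\centering
\begin{tikzpicture}[scale=.85,every node/.style={font=\scriptsize}]
\begin{scope}
\draw (0,0)--(3,0)--(1.5,.6)--cycle;
\draw[fill=gray!40] (0,0)--(1.5,.6)--(.5,1.1)--cycle;
\draw[fill=gray!40] (3,0)--(1.5,.6)--(2.5,1.1)--cycle;
\node[below] at (0,0){$x$}; \node[below] at (3,0){$x'$};
\node[above] at (1.5,.6){$w$}; \node[above] at (.5,1.1){$b$}; \node[above] at (2.5,1.1){$b'$};
\end{scope}
\begin{scope}[shift={(7.5,0)}]
\draw[very thick] (-1.5,0)--(1.5,0);
\draw[dashed] (-.5,.6)--(0,0)--(.5,.6);
\draw (-.5,.6)--(.5,.6)--(0,1.4)--cycle;
\node[below] at (0,0){$x$}; \node[left] at (-.5,.6){$b$};
\node[right] at (.5,.6){$c$}; \node[above] at (0,1.4){$z$};
\end{scope}
\begin{scope}[shift={(1.5,-4)}]
\draw[very thick] (-1.8,0)--(1.8,0); \draw[very thick] (.3,1.2)--(1.8,1.2);
\draw[dashed] (-.6,.7)--(0,0)--(.6,.5); \draw[dashed] (.3,1.2)--(.7,1.8);
\draw (-.6,.7)--(.6,.5)--(.3,1.2)--cycle;
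\draw (-.6,.7)--(.7,1.8)--(-.3,2.3)--cycle;
\node[below] at (0,0){$x$}; \node[left] at (-.6,.7){$b_1$}; \node[right] at (.6,.5){$b_3$};
\node[right] at (.7,1.8){$b_2$}; \node[below right] at (.35,1.2){$u$}; \node[above] at (-.3,2.3){$z$};
\node[left] at (-1.8,0){$e_1$}; \node[right] at (1.8,0){$e_3$}; \node[right] at (1.8,1.2){$e_2$};
\end{scope}
\begin{scope}[shift={(6,-3.2)}]
\draw[very thick] (0,-1.5)--(0,1.7); \draw[very thick] (0,0)--(4.4,0);
\draw[dashed] (.7,.35)--(0,0)--(.35,.8); \draw[dashed] (0,0)--(.4,-.5);
\draw (.7,.35)--(.35,.8)--(1.5,1.5)--cycle;
\draw[dotted,thick] (1.5,0)--(1.5,1.5)--(2.6,0); \draw[dotted,thick] (1.5,1.5)--(3.7,0);
\draw (.4,-.5)--(2.6,0)--(1.6,-1.3)--cycle;
\node[left] at (0,0){$x$}; \node[above] at (1.5,1.5){$t$}; \node[below right] at (2.6,0){$y$};
\node[below] at (1.6,-1.3){$z$}; \node[below] at (.35,-.5){$b_1$};
\node[right] at (.7,.3){$b_2$}; \node[above] at (.3,.8){$b_3$};
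\node[left] at (0,-1.4){$e_1$}; \node[left] at (0,1.6){$e_3$};
\end{scope}
\end{tikzpicture}
\caption{A variable, with its sites shaded, followed by a joint, an AND gadget and an OR gadget. In the last three, thick lines are variables and dashed lines are trunks. Dotted lines are joints with root $t$.}
\label{fig:gadgets}
\end{figure}

\begin{proposition}
\label{prop:digon}
There is a pair $(R,\rot)$ with $k=4$ that is realized by exactly two Legendrian isotopy classes.
\end{proposition}

\begin{proof}
Take two variables from $x$ to $x'$, with their keys facing each other. Form joints at $x$ and $x'$ with a common root $z$. In an admissible state one variable points to $x$, the other points to $x'$, and both selectors select the early key. There are two such states, and both are admissible by Lemma \ref{lemma:acyclic}. They differ at all four switches, so they are not adjacent. Apply Lemma \ref{lemma:network}.
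\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
The polytope $\Pi_k \times [0,1]^k$ has $2^kk!$ vertices, each of degree less than $2k+1$. Testing its vertices and edges finds the components of $\cK(R,\rot)$. For the last statement, glue $m$ copies of the network of Proposition \ref{prop:digon} at one vertex. A state is admissible exactly when it is admissible on each copy.
\end{proof}

\subsection{The network of a constraint graph}

We need three more gadgets. In the first two, $b_i$ is the key of the variable $e_i$ at the gadget.

{\bf AND.} The variables $e_1$ and $e_3$ end at $x$ with their keys on the same side, where we place a selector $\{u;b_1,b_3\}$. The variable $e_2$ ends at $u$, with its key on the side facing $e_1$. Between $e_1$ and $e_2$ we place a selector $\{z;b_1,b_2\}$. The distinguished edge is $e_1$.

{\bf OR.} The variables $e_1,e_2,e_3$ end at $x$. The keys $b_2,b_3$ lie between $e_2$ and $e_3$, where we place a selector $\{t;b_2,b_3\}$. The key $b_1$ lies between $e_1$ and $e_2$. Prolong $e_2$ by three more variables, using three joints that all have root $t$. Let $y$ be the common end of the variables at the middle joint. It is accessible from the side of $e_1$, and there we place a selector $\{z;b_1,y\}$.

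{\bf Terminator.} A variable ends at a vertex $x'$ belonging to no other variable, and its key there is identified with a vertex $z$ of the rest of the network. The path of the variable then contains the trunk of this key. So the variable must point to $x'$.

Call $z$ the root of each of these gadgets. An OR gadget in which $e_3$ ends in a terminator will be called a {\it reverser}. Like a joint, it connects two variables, but their keys lie on opposite sides.

Let $C$ be a constraint graph. We build a network in four steps.
\begin{enumerate}
\item Replace each vertex of $C$ by the corresponding gadget.
\item If the gadgets at the ends of an edge put their keys on opposite sides of it, insert a reverser in the middle of that edge.
\item Fill each remaining stretch of an edge with variables, connected by three joints.
\item Place a vertex $z_f$ in each face $f$ of $C$. Identify with $z_f$ the roots of all gadgets lying in $f$, and the roots in $f$ of the joints from step (3). Choose a spanning tree of the dual graph of $C$. For each edge of $C$ crossed by this tree, take the middle joint of one of its stretches. If its root is $z_f$, identify the common end of its two variables with $z_{f'}$, where $f'$ is the face on the other side.
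\end{enumerate}
The result is a network of size linear in that of $C$.

\begin{lemma}
\label{lemma:local}
A state of this network is admissible if and only if every variable points to one of its ends, the root of every selector selects a vertex, and the following hold.
\begin{enumerate}
\item[(J)] The key selected at each joint is early, and so is the key of each terminator.
\item[(A)] At each AND gadget, either $z$ selects $b_1$ and $b_1$ is early, or $z$ selects $b_2$ and both $b_2$ and the key selected by $u$ are early.
\item[(O)] At each OR gadget, $b_2$ is early if $t$ selects it. Moreover, either $z$ selects $b_1$ and $b_1$ is early, or $z$ selects $y$ and the key selected by $t$ is early.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the first resolution. The selectors of the joints, and those with root $u$ or $t$, cannot select the side opposite the root, since it would close a cycle with two trunks. It follows that the two non-root vertices of each remaining selector are already connected, so the same holds for it.

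Once every root selects a vertex and every variable points to an end, the selected sides and the trunks form a tree. The vertices $z_f$ are connected through the middle joints of step (4). Each gadget, and each other joint from step (3), hangs from a single $z_f$. By Lemma \ref{lemma:acyclic}, it remains to decide when the dependence relation has a cycle.

We first show that the conditions are necessary. Consider a joint with common end $x$. If nothing else is attached to $x$, both variables have paths leaving $x$ through the selected key. Otherwise it is a middle joint. Then the other ends of both variables hang from its own root, and the same conclusion holds. This gives (J).

At an AND or OR gadget, every variable $e_i$ has its other end outside the gadget, with the exception of $e_2$ in an OR gadget. So its path runs to the root $z$. If $z$ selects $b_1$, the path of $e_1$ contains the trunk of $b_1$. If the root of an AND gadget selects $b_2$, the path of $e_2$ contains the trunk of $b_2$, and the paths of $e_1$ and $e_3$ contain the trunk of the key selected by $u$. In an OR gadget, the trunk of the key selected by $t$ always lies on the path of $e_2$. It also lies on the path of $e_3$ if $z$ selects $y$. Thus a violation of (A) or (O) makes some late key depend on itself.

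Conversely, suppose that the conditions hold. A key that is not selected, and is not that of a terminator, is a leaf of the tree, so nothing depends on it. An early key depends on nothing. Hence a cycle would consist of selected late keys. The only such keys are keys $b_3$ in gadgets whose root selects $b_1$. In that case the path of $e_3$ runs from $x$ through $b_1$ to $z$. It then passes between vertices $z_f$ through joints, and ends at a joint or a terminator. Every key on it is early. So there is no cycle.
\end{proof}

\subsection{Complexity}

\begin{customthm}{\ref{thm:universal}}
For each constraint graph $C$, the Legendrian isotopy classes with the invariants $(R,\rot)$ constructed above are in bijection with the components of the graph of configurations of $C$. Realizability of $(R,\rot)$ is NP-complete, and Legendrian isotopy of trivial embeddings is PSPACE-complete.
\end{customthm}

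\begin{proof}
Call a choice of directions for the variables {\it legal} if it extends to an admissible state. By Lemma \ref{lemma:local}, this is a local condition. A joint or terminator needs an incoming variable. An OR gadget needs one of $e_1,e_2,e_3$ incoming. An AND gadget needs $e_1$, or both $e_2$ and $e_3$.

For a fixed legal choice, the allowed selections at each joint or gadget are connected by single changes. This is clear at a joint. At a gadget with $b_1$ early, the root can always change to $b_1$, after which the other selector can take any of its allowed values. At a gadget with $b_1$ late, the selection of the root is forced and only one selector can vary. Also, making a key early never forbids a selection. So if two legal choices differ in one variable, they extend to states with the same selections. Hence the components of the graph of admissible states correspond to those of the graph of legal choices.

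Each edge of $C$ has been replaced by a path of variables, in which every interior vertex needs one of its two edges to be incoming. This is also true at a reverser, whose third variable always points away. The allowed orientations of such a path form a chain under single reversals. The two extreme ones point along the whole path, and the others point toward neither end.

Given a legal choice, we may move each path of the latter kind to either extreme, independently and through legal choices. The configurations of $C$ obtained in this way form a connected set, and adjacent legal choices have such a configuration in common. Conversely, if two configurations of $C$ differ on one edge, then neither end of that edge needs it, so the whole chain between them is legal. Thus the components of the graph of legal choices correspond to those of the graph of configurations. With Lemma \ref{lemma:network}, this proves the bijection. A state representing a given configuration is found in polynomial time.

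For plane constraint graphs, deciding whether a configuration exists is NP-complete, and deciding whether two configurations lie in the same component is PSPACE-complete \cite[Chapter 5]{HD}. This proves hardness. For the upper bounds, a state of $\cT(R,\rot)$ has polynomial size, and its admissibility is tested in polynomial time by Lemma \ref{lemma:acyclic}. By Proposition \ref{prop:states}, realizability is therefore in NP. Isotopy is decided by guessing one move at a time, so it is in $\mathrm{NPSPACE}=\mathrm{PSPACE}$.
\end{proof}

\subsection{Legendrian simplicity}

\begin{proof}[Proof of Corollary \ref{cor:minor}]
Let $G_0$ be the plane graph of Proposition \ref{prop:digon}. Subdivide it by edges of twisting zero so that it is simple, and extend it to a 3-connected plane graph $H$. Let $G$ be a plane graph with an $H$ minor. By Whitney's theorem \cite{Whi}, the induced embedding of $H$ is the given one up to reflection, and we may reflect the network if necessary. So some connected subgraph $G_1 \subset G$ contracts in the plane to $G_0$.

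Give the contracted edges twisting zero. This does not change the template, so $G_1$ has two non-isotopic trivial embeddings with the same invariants.

Add the remaining edges of $G$ to both embeddings, one at a time, as Legendrian approximations of the corresponding arcs in the faces. By stabilizing the new edges, we can give them the same twisting. If they close a cycle, we can also choose the signs of the stabilizations so that its two rotation numbers agree, since $\tb+\rot$ is odd for both. The two embeddings then have the same ribbon and rotation invariant. They remain non-isotopic, because their restrictions to $G_1$ are.

Finally, every graph of sufficiently large treewidth contains the planar graph $H$ as a minor \cite{RS}.
\end{proof}

\end{document}
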